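\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{prob}[theo]{Problem}
\newtheorem{fact}[theo]{Fact}

\def\q{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{The $(t-1)$-chromatic Ramsey numbers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $H$, the $(t-1)$-chromatic Ramsey number $r^t_{t-1}(H)$ is the least $N$ for which every $t$-edge-coloring of $K_N$ has a copy of $H$ that misses at least one color. Gy\'arf\'as-S\'ark\"ozy-Selkow \cite{GSS} found these numbers for matchings, and Buci\'c-Khamseh \cite{BK} found them for paths. For cycles, the case $t=2$ is the classical theorem of Faudree-Schelp \cite{FS} and Rosta \cite{Rosta}, and the case $t=3$ was recently studied by Khamseh-Safareh \cite{KS}. We obtain the exact value of $r^t_{t-1}(C_n)$ for all $t\ge 3$ and all $n\ge 3$.
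\end{abstract}

\section{Introduction}

Let $H$ be a graph and let $1\le s<t$. The $s$-chromatic Ramsey number $r^t_s(H)$ is the least $N$ for which every $t$-edge-coloring of $K_N$ has a copy of $H$ using at most $s$ colors. This relaxation of Ramsey's problem goes back to Erd\H os, Hajnal and Rado \cite{EHR}, and was developed for graphs by Chung and Liu \cite{CL}. We consider the case $s=t-1$, which for $t=2$ is the ordinary Ramsey number.

Write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices. Gy\'arf\'as, S\'ark\"ozy and Selkow \cite{GSS} determined $r^t_{t-1}(H)$ when $H$ is a matching. Gerencs\'er and Gy\'arf\'as \cite{GG} determined $r^2_1(P_n)$, and Buci\'c and Khamseh extended their result to any number of colors.

\begin{theo}(\cite{BK})\label{paths}
For $t\ge 2$ and $n\ge 2$,
$$r^t_{t-1}(P_n)=n+\left\lfloor\frac{n-2}{2^t-2}\right\rfloor.$$
\end{theo}

For cycles, Faudree and Schelp \cite{FS} and Rosta \cite{Rosta} determined $r^2_1(C_n)$, and a recent paper of Khamseh and Safareh \cite{KS} deals with three colors. To our knowledge, the following problem has remained open for every $t\ge 4$.

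\begin{prob}\label{problem}
Determine $r^t_{t-1}(C_n)$ for all $n\ge 3$.
\end{prob}

Call a $t$-edge-coloring \emph{bad} if every copy of $C_n$ uses all $t$ colors. Put
$$\gamma(0)=\tfrac32,\qquad \gamma(1)=5,\qquad \gamma(d)=4d+2\quad\mbox{for } d\ge 2.$$

{\em The lower bound for Problem \ref{problem}.} Let $t,n\ge 3$. We show that $K_{n+d}$ has a bad coloring if
\begin{equation}\label{low}
n+2d>2^{t-2}\gamma(d)\qquad\mbox{or}\qquad (t,d)=(3,0).
\end{equation}
We use the doubling construction known for matchings and paths \cite{GSS,BK}, with a different beginning.

Take $p$ disjoint sets $A_1,\dots,A_p$ of size $d+1$, as follows.
\begin{itemize}
\item If $d\ge 2$, let $p=1$.
\item If $d=1$, let $p=2$. Split the edges between $A_1$ and $A_2$ into two perfect matchings, and color them $1$ and $2$.
\item If $d=0$, let $p=3$ and $A_i=\{v_i\}$. Give $v_1v_2$, $v_2v_3$, $v_3v_1$ the colors $1$, $2$, $3$.
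\end{itemize}
Suppose first that $t>p$, and write $U_j=A_1\cup\dots\cup A_j$. For $p<j<t$, let $A_j$ consist of $|U_{j-1}|+d$ new vertices. Then $|U_j|+d=2^{j-2}\gamma(d)$ for $p\le j<t$, so (\ref{low}) says that $n>2|U_{t-1}|$. Let $A_t$ consist of the remaining vertices. Give each uncolored edge the least color $j$ such that the edge meets $A_j$.

Suppose that a copy $C$ of $C_n$ misses color $j$. It omits exactly $d$ vertices. If $j\le p$, then each vertex of $A_j$ lies in at most one edge not of color $j$. So $C$ omits all $d+1$ vertices of $A_j$, which is impossible. If $p<j<t$, then $C$ contains at least $|U_{j-1}|$ vertices of $A_j$, and their neighbors on $C$ lie in $U_{j-1}$. So $C$ alternates between these two sets and $n=2|U_{j-1}|$, which is impossible. If $j=t$, then every edge of $C$ meets $U_{t-1}$, so $n\le 2|U_{t-1}|$, which is again impossible.

If $t=p$, then $(t,d)=(3,0)$. We use the same rule for the edges meeting $U_3$ and color the other edges arbitrarily. The argument for $j\le p$ then applies to every color.\q

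Our main result says that these colorings are optimal, except when $t=n=3$. This solves Problem \ref{problem}.

\begin{theo}\label{main}
We have $r^3_2(C_3)=5$. For all other pairs $t\ge 3$ and $n\ge 3$,
$$r^t_{t-1}(C_n)=\left\{
\begin{array}{ll}
n, & t\ge 4,\ n\le 3\cdot 2^{t-3},\\[1mm]
n+1, & t\ge 4,\ 3\cdot 2^{t-3}<n\le 5\cdot 2^{t-2}-2,\\[1mm]
n+1, & t=3,\ 4\le n\le 8,\\[1mm]
n+\max\left\{2,\left\lceil\frac{n-2^{t-1}}{2^t-2}\right\rceil\right\}, & n\ge 5\cdot 2^{t-2}-1.
\end{array}\right.$$
\end{theo}

The proof covers $t=3$, but in view of \cite{KS} we claim novelty only for $t\ge 4$.

Our approach has points in common with the work of Yan and Peng \cite{YP} on two-colored complete bipartite graphs. They count edges and apply a pancyclicity theorem in order to pass from one forbidden cycle length to a bound on the longest cycle. They then examine the predecessors and successors of the points where outside vertices attach to a longest cycle, and this forces dense bipartite graphs in the other color. We carry out two similar steps for the complement of each color class, adapting their predecessor argument in Claim \ref{clique}, and compare the resulting bipartite graphs. In the second step we work with a clique in an edge-maximal graph, an idea of Kopylov \cite{Kop}, and we use the closure argument of Bondy and Chv\'atal \cite{BC}.

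Section \ref{sec2} derives Theorem \ref{main} from two lemmas, which are proved in Section \ref{sec3}.

{\bf Notations.} The number of edges of a graph $G$ is $e(G)$, and the degree of a vertex $v$ is $\deg(v)$. Given a $t$-edge-coloring of $K_N$ with vertex set $V$, let $e_i$ be the number of edges of color $i$. Let $G_i$ be the graph on $V$ formed by the edges \emph{not} of color $i$. Let $H_i$ be the set of vertices lying in at least $(N-1)/2$ edges of color $i$, and let $H_i^*$ be the set of those lying in more than $(N-1)/2$ such edges. Thus $H_i^*\cap H_j=\emptyset$ for $i\ne j$, and no vertex belongs to three of the sets $H_i$. Color $i$ is called \emph{short} if $G_i$ has no cycle of length at least $n$. On a path with a given direction, $u^-$ is the vertex preceding $u$.

\section{Proof of Theorem \ref{main}}\label{sec2}

We begin with an outline of the upper bound. Consider a bad coloring of $K_{n+d}$. An edge count shows that all colors but at most one are short. For each short color $i$, Lemma \ref{structure} gives a set $A_i$ whose vertices send few edges of other colors out of $A_i$. These sets turn out to be disjoint. An edge between $A_i$ and $A_j$ cannot have both colors $i$ and $j$, and this forces the sizes of the sets to grow at least as fast as in our construction (Lemma \ref{growth}). If every color is short, there is no room for all the sets. If color $t$ is not short, then the other colors have so many edges that $G_t$ contains $C_n$.

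\begin{lemma}\label{structure}
Let $n\ge 3$, $d\ge 0$ and $N=n+d$. Let $i$ be a short color in an edge-coloring of $K_N$. Then there is a set $A_i\subseteq H_i$ with $|A_i|\ge d+1$ such that, in $G_i$, each vertex of $A_i$ has at most
$$\min\{|A_i|-d,\ N-|A_i|-1\}$$
neighbors outside $A_i$. Moreover, at least one of the following holds.

(a) $A_i\subseteq H_i^*$.

(b) $N$ is odd and $|H_i|\ge (N+1)/2$. If $d\ge 1$, then also $|H_i|+|H_i^*|\ge N-1$.
\end{lemma}

\begin{lemma}\label{growth}
Let $d\ge 0$, $k\ge 2$ and $d+1\le a_1\le\dots\le a_k$ be integers. Put $s_0=d$,
$$s_j=d+a_1+\dots+a_j\qquad\mbox{and}\qquad \sigma_j=\sum_{i\le j}a_i(a_i-d)-\sum_{h<i\le j}a_ha_i.$$
Assume that $\sigma_j\ge 0$ for $1\le j\le k$. Then the following hold.

(i) $s_j\ge 2^{j-2}\gamma(d)$ for $1\le j\le k$.

(ii) If $k\ge 3$, $(k,d)\ne(3,0)$ and $\sigma_{k-1}\ge a_k$, then $s_k>2^{k-2}\gamma(d)$.

(iii) If $d\ge 1$, then $a_k\ge 2^{k-3}\gamma(d)$, unless $k=2$ and $a_1=a_2=2d$.
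\end{lemma}

The only outside result that we need is the following theorem of Brandt.

\begin{theo}(\cite{Brandt})\label{brandt}
A non-bipartite graph with $N$ vertices and more than $(N-1)^2/4+1$ edges contains cycles of all lengths from $3$ up to the length of its longest cycle.
\end{theo}

In particular, Theorem \ref{brandt} applies to every graph with $N\ge 3$ vertices and more than $N^2/4$ edges.

\medskip

{\em Proof of Theorem \ref{main}.} For $t=n=3$, a coloring is bad exactly when it is a proper edge-coloring. As $K_4$ has a proper $3$-edge-coloring and $K_5$ has none, $r^3_2(C_3)=5$.

Now let $(t,n)\ne(3,3)$. Let $d$ be the least nonnegative integer such that
\begin{equation}\label{up}
n+2d\le 2^{t-2}\gamma(d)\qquad\mbox{and}\qquad (t,d)\ne(3,0).
\end{equation}
Solving (\ref{up}) shows that $N=n+d$ is the value stated in the theorem. We have $r^t_{t-1}(C_n)\ge N$: this is trivial if $d=0$, and otherwise it follows from (\ref{low}) applied to $d-1$. If $n=3$, then $t\ge 4$ and $d=0$. Hence $N\ge 5$ whenever $d\ge 1$.

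Assume for a contradiction that $K_N$ has a bad coloring. If $G_i$ has a cycle of length at least $n$, then this cycle is longer than $n$. Together with Theorem \ref{brandt}, this shows that
\begin{equation}\label{notshort}
\mbox{if color $i$ is not short, then $d\ge 1$ and $e(G_i)\le N^2/4$.}
\end{equation}
For each short color $i$, fix a set $A_i$ given by Lemma \ref{structure}, and put $a_i=|A_i|$.

\begin{claim}\label{one}
At most one color is not short.
\end{claim}

{\em Proof.} Suppose that colors $1$ and $2$ are not short. By (\ref{notshort}), we have $N\ge 5$ and
$$\binom N2+e_3\le e(G_1)+e(G_2)\le \frac{N^2}{2}.$$
So $e_3\le N/2$ and $e(G_3)\ge N^2/2-N>N^2/4$. Hence color $3$ is short. The set $A_3\subseteq H_3$ has at least $d+1\ge 2$ vertices, so $e_3\ge N-2>N/2$, a contradiction.\q

\begin{claim}\label{disjoint}
The sets $A_i$ are pairwise disjoint.
\end{claim}

{\em Proof.} It is enough to show that Lemma \ref{structure}(a) fails for at most one short color. Suppose that it fails for the short colors $1$ and $2$. Then both satisfy (b). Write $N=2m+1$.

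We first show that every color is short. For $d=0$ this follows from (\ref{notshort}). If $d\ge 1$, then $m\ge 2$, and for $i=1,2$ we have
$$2e_i\ge m|H_i|+|H_i^*|\ge (m-1)(m+1)+2m\ge m^2+m+1>\frac{N^2}{4}.$$
So $e(G_j)\ge e_1+e_2>N^2/4$ for $j\ge 3$, and (\ref{notshort}) applies again.

Let $Z=H_1\cap H_2$ and $O=V\setminus(H_1\cup H_2)$. Since $|H_1|+|H_2|\ge N+1$, we have $|Z|>|O|$. Every edge meeting $Z$ has color $1$ or $2$. Suppose that a color $j\ge 3$ satisfies (a). Then $A_j\subseteq O$, and each vertex of $A_j$ is adjacent in $G_j$ to all of $Z$. This gives $|Z|\le a_j-d\le |O|$, which is false.

Therefore all $t$ colors satisfy (b). Each vertex contributes at most $2$ to the sum $\sum_i(|H_i|+|H_i^*|)$, so this sum is at most $2N$. If $d\ge 1$, the sum is at least $3(N-1)>2N$. If $d=0$, then $t\ge 4$, and the sum is at least $4(m+1)>2N$. Both cases are contradictory.\q

Let $k\in\{t-1,t\}$ be the number of short colors. Number them $1,\dots,k$ so that $a_1\le\dots\le a_k$. Let $b_i$ be the largest number of $G_i$-neighbors outside $A_i$ of a vertex in $A_i$. An edge between $A_h$ and $A_i$ lies in $G_h$ or in $G_i$. Therefore
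\begin{equation}\label{pairs}
\sum_{h<i\le j}a_ha_i\le\sum_{i\le j}a_ib_i\qquad\mbox{for } 1\le j\le k.
\end{equation}
Since $b_i\le a_i-d$, the numbers $a_i$ satisfy the assumptions of Lemma \ref{growth}, and we use its notation. Put $M=N+d$. By (\ref{up}), $M\le 2^{t-2}\gamma(d)$.

\medskip

{\em Case 1.} $k=t$.

By Claim \ref{disjoint} and Lemma \ref{growth}(i),
$$s_t\le M\le 2^{t-2}\gamma(d)\le s_t.$$
So equality holds throughout, and $A_1,\dots,A_t$ partition $V$. It follows that
$$b_t\le N-a_t-1=a_1+\dots+a_{t-1}-1.$$
We substitute this bound, and $b_i\le a_i-d$ for $i<t$, into (\ref{pairs}) with $j=t$. The result is $\sigma_{t-1}\ge a_t$. Now Lemma \ref{growth}(ii) gives $s_t>2^{t-2}\gamma(d)$, a contradiction.

\medskip

{\em Case 2.} $k=t-1$.

By (\ref{notshort}), we have $d\ge 1$ and
\begin{equation}\label{few}
e_1+\dots+e_{t-1}\le \frac{N^2}{4}.
\end{equation}
For $i<t$, each vertex of $A_i$ sends at least $N-a_i-b_i\ge\max\{M-2a_i,1\}$ edges of color $i$ out of $A_i$. Also $A_i\subseteq H_i$. Counting these edges, and then summing the degrees in color $i$ over all of $V$, we get
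\begin{align}
e_i&\ge a_i(M-2a_i),\label{e1}\\
e_i&\ge \frac{a_i}{2}\left(\frac{N-1}{2}+\max\{M-2a_i,1\}\right).\label{e2}
\end{align}

\begin{claim}\label{large}
If $i<t$ and $a_i\ge M/4$, then $e_i\ge N(N+d)/8$.
\end{claim}

{\em Proof.} As a function of $a_i$, the right side of (\ref{e2}) is concave on the interval $[M/4,(M-1)/2]$ and increasing after it. Its values at the two ends of the interval are $M(M+N-1)/16$ and $(M-1)(N+1)/8$. Both are at least $MN/8$, because $M\ge N+1$.\q

\begin{claim}\label{small}
$e_1+\dots+e_{t-2}>N(N-d)/8$.
\end{claim}

{\em Proof.} By Claim \ref{large}, we may assume that $a_{t-2}<M/4$. Let
$$x=\min\{a_1+\dots+a_{t-2},\ M/4\}.$$
Then $d<a_i\le x$ for $i\le t-2$. Lemma \ref{growth}(i) gives $s_{t-2}\ge M/4$, so $x\ge M/4-d$. Put $f(y)=y(M-2y)$, which is strictly increasing on $[0,M/4]$. By (\ref{e1}),
$$e_1+\dots+e_{t-2}\ge (a_1+\dots+a_{t-2})(M-2x)\ge f(x).$$
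If $N\le 8d$, then $f(x)>f(d)=d(N-d)\ge N(N-d)/8$. If $N>8d$, then
$$f(x)\ge f\left(\frac M4-d\right)=\frac{N(N-d)+3d(N-5d)}{8}>\frac{N(N-d)}{8}.$$
This proves the claim.\q

If $a_{t-1}\ge M/4$, then Claims \ref{large} and \ref{small} contradict (\ref{few}). Hence $a_{t-1}<M/4\le 2^{t-4}\gamma(d)$. By Lemma \ref{growth}(iii), we have $t=3$ and $a_1=a_2=2d$. Now $8d<M\le 2\gamma(d)\le 8d+4$, so $7d<N\le 11d$. By (\ref{e1}),
$$e_1+e_2\ge 4d(N-3d)=\frac{N^2+(N-4d)(12d-N)}{4}>\frac{N^2}{4}.$$
This contradicts (\ref{few}) and finishes the proof.\q

\section{Proofs of Lemmas \ref{structure} and \ref{growth}}\label{sec3}

\subsection{Proof of Lemma \ref{structure}}

We start with a standard observation.

\begin{fact}\label{rotate}
Let $G$ be a graph on $N$ vertices with no cycle of length at least $n$, where $n\ge 3$. Let $P=v_1\dots v_p$ be a path in $G$ with $p\ge n$, and put $x=v_1$ and $y=v_p$.

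(i) For $1\le j<p$, at most one of $xv_{j+1}$ and $yv_j$ is an edge.

(ii) Each vertex outside $P$ is adjacent to at most one of $x$ and $y$.

(iii) We have $\deg(x)+\deg(y)\le N-1$. If equality holds, then ``at most one'' can be replaced by ``exactly one'' in (i) and (ii).
\end{fact}

{\em Proof of Fact \ref{rotate}.} The vertices $x$ and $y$ are not adjacent, and they have no common neighbor outside $P$, since otherwise $P$ lies on a cycle. If (i) fails, then $v_1\dots v_jv_pv_{p-1}\dots v_{j+1}v_1$ is a cycle of length $p$. Summing the bounds in (i) and (ii) gives (iii).\q

{\em Proof of Lemma \ref{structure}.} Add edges to $G_i$ for as long as no cycle of length at least $n$ appears, and call the resulting graph $G$. Degrees and adjacency below refer to $G$. Since $G_i\subseteq G$, a vertex of degree at most $(N-1)/2$ lies in $H_i$, and a vertex of degree less than $(N-1)/2$ lies in $H_i^*$.

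By maximality, any two nonadjacent vertices $x$ and $y$ are the ends of a path with at least $n$ vertices. So Fact \ref{rotate} gives
\begin{equation}\label{ore}
\deg(x)+\deg(y)\le N-1.
\end{equation}

\begin{claim}\label{clique}
Let $K$ be a maximal clique of $G$, and let $A=V\setminus K$. Then $|A|\ge d+1$, and each vertex of $A$ has at most $\min\{|A|-d,N-|A|-1\}$ neighbors in $K$.
\end{claim}

{\em Proof.} Clearly $|K|\le n-1$, so $c=|A|-d=n-|K|$ is positive. Let $v\in A$. As $K$ is maximal, $v$ has a non-neighbor in $K$. So $v$ has at most $|K|-1=N-|A|-1$ neighbors in $K$.

Suppose that $v$ has at least $c+1$ neighbors in $K$. Take a path with at least $n$ vertices from $v$ to a non-neighbor in $K$, and append all vertices of $K$ that it omits. We obtain a path $P$ that contains $K$ and runs from $v$ to some $y\in K$.

Let $u\in K$ be a neighbor of $v$. By Fact \ref{rotate}(i), the vertex $u^-$ is not adjacent to $y$. Since $u^-\ne y$, it follows that $u^-\notin K$.

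Let $w$ be the first vertex of $P$ in $K$. The part of $P$ from $w$ to $y$ contains all of $K$. It also contains $u^-$ for every neighbor $u\in K\setminus\{w\}$ of $v$. So it has at least $|K|+c=n$ vertices. The edge $wy$ closes it into a cycle, a contradiction.\q

Suppose first that the vertices of degree at least $(N-1)/2$ are pairwise adjacent. Let $K$ be a maximal clique containing them. By Claim \ref{clique}, the set $A_i=V\setminus K$ has the required properties, and (a) holds.

Otherwise, by (\ref{ore}), we have $N=2m+1$ and there are nonadjacent vertices $x$ and $y$ of degree exactly $m$. Again by (\ref{ore}), the vertices of degree greater than $m$ are pairwise adjacent. Let $K$ be a maximal clique containing them, and let $A_i=V\setminus K$. Then $A_i\subseteq H_i$, and Claim \ref{clique} applies. It remains to verify (b).

Let $X$ be the set of vertices other than $x$ that are not adjacent to $x$, and define $Y$ in the same way for $y$. Then $|X|=|Y|=m$, and $X\cup Y\subseteq H_i$ by (\ref{ore}). Since $x\in Y\setminus X$, we get $|H_i|\ge m+1$.

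Now let $d\ge 1$. It suffices to prove that $X\cap Y\subseteq H_i^*$, because then
$$|H_i|+|H_i^*|\ge |X\cup Y|+|X\cap Y|=2m=N-1.$$
Let $z\in X\cap Y$, and let $P=v_1\dots v_p$ be a path from $x$ to $y$ with $p\ge n$. Equality holds in Fact \ref{rotate}(iii). So every vertex outside $P$ is adjacent to $x$ or $y$, and hence $z=v_j$ for some $1<j<p$. The same equality shows that $yv_{j-1}$ and $xv_{j+1}$ are edges. Therefore
$$C=v_1\dots v_{j-1}v_pv_{p-1}\dots v_{j+1}v_1$$
is a cycle of length $p-1$, which forces $p=n$.

The vertex $z$ cannot be adjacent to two consecutive vertices of $C$, so it has at most $(n-1)/2$ neighbors on $C$. Suppose that it has a neighbor $w$ outside $P$. If $wx$ is an edge, replace the edge $v_{j+1}x$ of $C$ by the path $v_{j+1}zwx$. If $wy$ is an edge, replace $v_{j-1}y$ by $v_{j-1}zwy$. Either way we get a cycle of length $n+1$, which is impossible. Thus $\deg(z)\le (n-1)/2<m$, and $z\in H_i^*$.\q

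\subsection{Proof of Lemma \ref{growth}}

{\em Proof of Lemma \ref{growth}.} Write $\gamma=\gamma(d)$, and note that $\gamma\le 4d+2$. Define the integers
$$D_j=\sum_{i\le j}(a_i-s_{i-1})\qquad\mbox{and}\qquad u_j=s_j-D_j.$$
With $\sigma_0=0$, we have $\sigma_i-\sigma_{i-1}=a_i(a_i-s_{i-1})$. Summation by parts gives
\begin{equation}\label{abel}
D_j=\frac{\sigma_j}{a_j}+\sum_{i<j}\sigma_i\left(\frac1{a_i}-\frac1{a_{i+1}}\right).
\end{equation}
Every term on the right is nonnegative. So $D_j\ge 0$, and $D_j\ge 1$ as soon as one term is positive. The definitions also give
\begin{equation}\label{rec}
u_1=2d,\qquad u_{j+1}=2u_j+D_j,\qquad a_{j+1}=u_j+D_{j+1}.
\end{equation}

Let $p$ be the largest index with $a_p=a_1$. For $j\le p$,
$$\sigma_j=ja_1\left(\frac{(3-j)a_1}{2}-d\right).$$
In particular, $\sigma_1>0$.

\medskip

{\em Case 1.} $\sigma_p>0$.

Here $p\le 2$. The first term of (\ref{abel}) is positive when $j\le p$, and the term with $i=p$ is positive when $j>p$. So $D_j\ge 1$ for all $j$. By (\ref{rec}) and induction,
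$$u_j\ge 2^{j-1}(2d+1)-1.$$
Hence
$$s_j=u_j+D_j\ge 2^{j-2}(4d+2)\quad\mbox{and}\quad a_k=u_{k-1}+D_k\ge 2^{k-3}(4d+2).$$
This proves (i) and (iii).

Under the assumptions of (ii), we have $p\le k-1$ and $\sigma_{k-1}/a_{k-1}\ge a_k/a_{k-1}\ge 1$. If $p=k-1$, the last inequality is strict. If $p<k-1$, the expression (\ref{abel}) for $D_{k-1}$ has a further positive term. In both cases $D_{k-1}\ge 2$. Therefore
$$s_k=2u_{k-1}+D_{k-1}+D_k\ge 2^{k-2}(4d+2)+1,$$
and (ii) follows.

\medskip

{\em Case 2.} $\sigma_p=0$.

There are two possibilities. In the first, $p=2$ and $a_1=a_2=2d$, so $d\ge 1$ and $s_2=5d\ge\gamma$. In the second, $p=3$ and $d=0$, so $s_2\ge 2>\gamma$ and $s_3\ge 3=2\gamma$. As $s_1\ge 2d+1\ge\gamma/2$, statement (i) holds for $j\le p$.

By (\ref{abel}), $D_p=0$, so $u_p=s_p$. Now (\ref{rec}) gives
$$s_j\ge u_j\ge 2^{j-p}s_p\ge 2^{j-2}\gamma\qquad\mbox{for } j\ge p,$$
which completes (i).

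If $d\ge 1$, then $p=2$. For $k=2$ we are in the exceptional case of (iii), and for $k\ge 3$ we have $a_k\ge u_{k-1}\ge 2^{k-3}\gamma$. This proves (iii).

Finally, the assumptions of (ii) imply that $k>p$ and $D_{k-1}\ge 1$. Hence $s_k\ge u_k=2u_{k-1}+D_{k-1}>2^{k-2}\gamma$.\q

\bigskip

{\bf Remarks.} In the upper bound, the absence of $C_n$ was used only through (\ref{notshort}). So when $r^t_{t-1}(C_n)>n$ and $(t,n)\ne(3,3)$, the proof gives more: every $t$-edge-coloring of the complete graph on $r^t_{t-1}(C_n)$ vertices has a single color $i$ for which $G_i$ contains all of $C_3,C_4,\dots,C_n$. Our argument does not determine $r^t_s(C_n)$ for $s\le t-2$. Two different sets of forbidden colors can both form a majority at the same vertex, so the proof of Claim \ref{disjoint} does not carry over.

\end{document}
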